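\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[breaklinks]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\newcommand{\ra}{{\boldsymbol{\alpha}}}
\newcommand{\rb}{{\boldsymbol{\beta}}}
\newcommand{\rg}{{\boldsymbol{\gamma}}}
\newcommand{\rp}{{\boldsymbol{\pi}}}
\newcommand{\rw}{{\boldsymbol{\omega}}}
\newcommand{\rx}{{\boldsymbol{x}}}
\newcommand{\ry}{{\boldsymbol{y}}}
\newcommand{\br}[2]{\langle #1,#2\rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

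\begin{document}

\title{Braid graphs in arbitrary Coxeter systems are intervals in Young's lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which graphs occur as braid graphs of reduced expressions in Coxeter systems. They are the Hasse diagrams of the intervals $[\mu,\lambda]$ in Young's lattice for which each component of $\lambda/\mu$ is a chain of rectangles overlapping in corner cells, and all of them occur in a single Coxeter system with four generators. In particular, every braid graph is median, and hence a partial cube, which was previously known for simply-laced triangle-free systems. We obtain sharp bounds on the isometric dimension and on the number of vertices of a braid graph. We also show that braid graphs of nonreduced words are median.
\end{abstract}

\maketitle

\section{Introduction}

An element of a Coxeter group usually has many reduced expressions, and Matsumoto's Theorem says that one can pass between any two of them by commutation moves and braid moves. Allowing only one kind of move splits the reduced expressions into commutation classes or into braid classes. Commutation classes are a classical subject; in type $A_n$, for example, Elnitsky~\cite{Elnitsky} identified them with rhombic tilings. Braid classes are less well understood. In type $A_n$, Zollinger~\cite{Zollinger} described them and computed their sizes, and Fishel, Mili\'cevi\'c, Patrias, and Tenner~\cite{FMPT} used both kinds of classes to estimate the number of reduced expressions of a permutation.

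The braid graph $B(\ra)$ of a reduced expression $\ra$ records the braid moves within the braid class of $\ra$. Awik, Breland, Cadman, and Ernst~\cite{ABCE} proved that if the Coxeter system is simply laced and its Coxeter graph has no triangles, then $B(\ra)$ is a partial cube. More precisely, it embeds isometrically in the hypercube of dimension $\rank(\ra)$, the number of locations at which braid moves occur in the class. Under the same two hypotheses, Barnes, Breland, Ernst, and Perry~\cite{BBEP} proved that $B(\ra)$ is median and that its isometric dimension equals $\rank(\ra)$. To our knowledge, these are the strongest earlier results. Both papers suggest that triangles should be allowed. Section~7 of~\cite{ABCE} also asks for a theory beyond the simply-laced case, and for a characterization of the graphs that occur in the simply-laced triangle-free case. In this paper we remove both hypotheses and characterize the graphs that occur.

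Section~\ref{sec:prelims} collects background on Coxeter systems, graphs, and skew shapes. In Section~\ref{sec:architecture}, we introduce labeled shapes and prove that, in any Coxeter system, the members of a braid class are encoded by lattice paths in such a way that braid moves become flips across cells (Theorem~\ref{thm:structure}). This extends the link factorization of~\cite{ABCE}. Section~\ref{sec:classification} contains our main result (Theorem~\ref{thm:classification}): a graph is the braid graph of a reduced expression if and only if it is a box product of flip graphs of chains of rectangles. The graph determines these chains up to symmetry, and one simply-laced system with four generators realizes all such products.

In Section~\ref{sec:cubes}, we deduce that $B(\ra)$ is always the Hasse diagram of an interval in Young's lattice, hence median, and that
\[
\rank(\ra)\leq \dim_I(B(\ra))=\diam(B(\ra))\leq \left\lfloor (\rank(\ra)+1)^2/4\right\rfloor,
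\]
where both bounds are sharp (Theorem~\ref{thm:cubes}). The hypercube of dimension $\rank(\ra)$ suffices for all $\ra$ exactly when the Coxeter graph has no triangle with labels $3,3,m$ for finite $m$ (Theorem~\ref{thm:ribbons}). Thus the extension of their theorem to all simply-laced systems conjectured in~\cite{ABCE} is true as regards partial cubes, but false as regards the dimension. We also find the maximum size of a braid class of given length (Corollary~\ref{cor:size}). In Section~\ref{sec:nonreduced}, we prove that the braid graph of every word, reduced or not, is median (Theorem~\ref{thm:nonreduced}). Section~\ref{sec:closing} lists some remaining questions.

\section{Preliminaries}\label{sec:prelims}

Let $(W,S)$ be a Coxeter system, and let $m(s,t)$ be the order of $st$ for $s,t\in S$. When $3\leq m(s,t)<\infty$, we write $\br{s}{t}$ for the alternating word $sts\cdots$ with $m(s,t)$ letters, and we call it a \emph{braid word} with \emph{support} $\{s,t\}$. A \emph{braid move} replaces a factor $\br{s}{t}$ of a word by $\br{t}{s}$. It changes every letter of that factor. A \emph{commutation move} replaces $st$ by $ts$ when $m(s,t)=2$. We use Tits' solution of the word problem in the following form~\cite[Theorem~3.3.1]{BB}.

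\begin{proposition}\label{prop:tits}
A word is reduced if and only if no sequence of commutation and braid moves turns it into a word with two equal adjacent letters.
\end{proposition}

\begin{corollary}\label{cor:neighbor}
In a reduced expression, a letter immediately before or after a factor $\br{s}{t}$ is different from $s$ and $t$.
\end{corollary}

The \emph{braid class} $[\ra]$ of a word $\ra$ is the set of words reachable from $\ra$ by braid moves. The \emph{braid graph} $B(\ra)$ has vertex set $[\ra]$, with an edge between any two words that differ by one braid move. Extending the terminology of~\cite{ABCE}, a \emph{braid shadow} of a word is an interval of positions occupied by a braid word, and $\rank(\ra)$ is the number of intervals that are braid shadows of at least one member of $[\ra]$.

A connected graph $G$ is a \emph{partial cube} if it embeds isometrically in some hypercube $Q_n$, and the least such $n$ is its \emph{isometric dimension} $\dim_I(G)$. It is \emph{median} if for any three vertices there is exactly one vertex that lies on a geodesic between each two of them. A subgraph is \emph{convex} if it contains every geodesic between two of its vertices. Two vertices at distance $\diam(G)$ form a \emph{diametrical pair}. We write $\square$ for the box (Cartesian) product, an empty product being a single vertex.

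For a finite poset $P$, let $H(P)$ be the Hasse diagram of the distributive lattice of order ideals of $P$, viewed as an undirected graph. The next result is standard.

\begin{proposition}\label{prop:ideals}
The graph $H(P)$ is a median graph and a partial cube, and $\dim_I(H(P))=\diam(H(P))=\card(P)$. If $P$ is connected, then $\{\emptyset,P\}$ is the only diametrical pair.
\end{proposition}

\begin{proof}
Adjacent ideals differ in one element, and one can pass from an ideal $I$ to an ideal $I'$ through $I\cap I'$ by changing each element of their symmetric difference once. So $H(P)$ is an isometric subgraph of the hypercube of subsets of $P$. Its diameter is $\card(P)$, which rules out smaller hypercubes. The median of three ideals in the hypercube is the union of their pairwise intersections, which is an ideal. Finally, a diametrical pair consists of two complementary ideals, and these are unions of components of $P$.
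\end{proof}

We now turn to shapes. A \emph{lattice path} is a path in $\mathbb{Z}^2$ whose edges are unit steps directed east or north, and a \emph{cell} is a unit square of the grid. The two \emph{routes} of a cell are the lattice paths from its southwest corner to its northeast corner. The upper route passes through the northwest corner and the lower route through the southeast corner. We call these two corners \emph{lateral}. The \emph{level} of a point $(i,j)$ is $i+j$, and the level of a cell is that of its lateral corners.

\begin{definition}
A \emph{shape} is the closed region $D$ enclosed by two distinct lattice paths that have the same initial point and the same terminal point and do not otherwise meet. The remaining lattice points of $D$, including those on its boundary, are its \emph{inner points}. A \emph{path of $D$} is a lattice path in $D$ from the initial point to the terminal point. A \emph{flip} changes a path of $D$ by replacing one route of a cell of $D$ with the other. The \emph{flip graph} $L(D)$ has the paths of $D$ as vertices and the flips as edges.
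\end{definition}

Shapes are just the connected skew Young diagrams. We write $|D|$ for the number of cells of $D$, and we place the initial point at the origin. If the paths of $D$ have $r+1$ edges, then the cells have levels $1,\ldots,r$, and we set $r(D):=r$. The cells of level $k$ form the $k$th \emph{diagonal}, which is a nonempty sequence of cells in which consecutive cells share a lateral corner. The first and last diagonals have one cell each. A \emph{notch} of $D$ is a cell that is not in $D$ but has a route in $D$. We will use three elementary properties of shapes.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Every edge in $D$ belongs to a cell of $D$, every inner point is a lateral corner of a cell of $D$, and every lattice path in $D$ extends to a path of $D$.
\item\label{S2} Two edges in $D$ that start at the same point, or end at the same point, belong to a common cell of $D$.
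\item\label{S3} The notches are the cells in the concave corners of the two bounding paths. If $c$ is a notch, then $D\cup c$ is a shape, and the second route of $c$ meets $D$ only at its ends. A shape without notches is a rectangle.
\end{enumerate}

Order the cells by declaring $c\leq c'$ when $c'$ lies weakly north and weakly west of $c$. A shape contains every cell that lies between two of its cells in this order. So its cells form a connected poset, also denoted $D$, whose cover relations are the pairs of cells sharing an edge. Sending a path to the set of cells below it gives an isomorphism $L(D)\cong H(D)$. If $D=\lambda/\mu$, this graph is the Hasse diagram of the interval $[\mu,\lambda]$ in Young's lattice.

\begin{definition}
A shape is a \emph{chain of rectangles} if it is a union of rectangles $R_1,\ldots,R_q$ such that the northeast cell of $R_j$ is the southwest cell of $R_{j+1}$ for $1\leq j<q$. A shape is a \emph{ribbon} if it contains no $2\times2$ block of cells, or equivalently, if each diagonal has one cell.
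\end{definition}

An example of a chain of rectangles appears in Figure~\ref{fig:shapes}. Every ribbon is a chain of rectangles.

\begin{lemma}\label{lem:chain}
Suppose that for every notch $c$ of a shape $D$, only one cell of $D$ has the same level as $c$. Then $D$ is a chain of rectangles.
\end{lemma}

\begin{proof}
We may assume that $r(D)\geq2$. Let $1=a_0<a_1<\cdots<a_q=r(D)$ be the levels of the diagonals with one cell. The cells of $D$ with levels from $a_{j-1}$ to $a_j$ form a shape $R_j$. A notch of $R_j$ would have level strictly between $a_{j-1}$ and $a_j$ and would be a notch of $D$, contrary to the hypothesis. Hence each $R_j$ is a rectangle by~\ref{S3}.
\end{proof}

\section{Architecture of braid classes in arbitrary Coxeter systems}\label{sec:architecture}

In this section, $(W,S)$ is any Coxeter system. We will draw an entire braid class in the plane, with one cell for each family of parallel braid moves. Planar pictures of word rewriting are familiar from the theory of diagram groups~\cite{Farley}. The point here is that a single picture on the square grid captures the whole class.

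\begin{definition}
Assign a generator to each edge of a shape $D$ and a word to each inner point. A lattice path $p$ in $D$ then \emph{reads} the word $\rw(p)$ obtained by concatenating, in order, the labels of its edges and of the points between consecutive edges. The assignment is a \emph{labeling} if, for each cell $c$ of $D$, the two routes of $c$ read $\br{s}{t}$ and $\br{t}{s}$ for some braid word $\br{s}{t}$. We then write $\supp(c):=\{s,t\}$ and $m(c):=m(s,t)$.
\end{definition}

\begin{example}
In type $\widetilde{A}_2$, we have $S=\{1,2,3\}$ and $m(s,t)=3$ for all $s\neq t$. The six paths of the labeled square in Figure~\ref{fig:shapes} read
\[
1231321,\quad 1213121,\quad 2123121,\quad 1213212,\quad 2123212,\quad 2132312.
\]
These words form a braid class, which is used in~\cite{ABCE,BBEP} to illustrate the effect of a triangle in the Coxeter graph.
\end{example}

\begin{figure}[ht]
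\centering
\begin{tikzpicture}[scale=1.5]
\draw[thick] (0,0) grid (2,2);
\foreach \x/\y/\z in {1/0/1,2/0/2,0/1/2,1/1/3,2/1/1,0/2/1,1/2/2}
  \node[draw,circle,fill=white,inner sep=1.5pt] at (\x,\y) {$\scriptstyle\z$};
\foreach \x/\y/\z in {.5/0/2,1.5/0/3,.5/1/1,1.5/1/2,.5/2/3,1.5/2/1,0/.5/1,0/1.5/3,1/.5/2,1/1.5/1,2/.5/3,2/1.5/2}
  \node[fill=white,inner sep=1.5pt] at (\x,\y) {$\scriptstyle\z$};
\fill (0,0) circle (1pt);
\fill (2,2) circle (1pt);
\end{tikzpicture}
\hspace{2cm}
\begin{tikzpicture}[scale=.62]
\fill[black!20] (2,1) rectangle (3,2);
\fill[black!20] (2,3) rectangle (3,4);
\draw[thick] (0,0) grid (3,2);
\draw[thick] (2,2) rectangle (3,3);
\draw[thick] (2,3) rectangle (4,5);
\draw[thick] (2,4)--(4,4) (3,3)--(3,5);
\end{tikzpicture}
\caption{A labeled shape, and a chain of three rectangles with the shared cells shaded.}\label{fig:shapes}
\end{figure}

The $k$th \emph{segment} of a path of $D$ consists of its $k$th and $(k+1)$st edges and the point between them. Every labeling has the following properties.
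\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} Distinct edges that start at the same point, or end at the same point, have different labels. This follows from~\ref{S2}.
\item\label{L2} The label of a lateral corner of a cell $c$ has $m(c)-2\geq1$ letters, so $m(c)$ takes a constant value $m_k$ on the $k$th diagonal. Hence the $k$th segment of a path $p$ occupies an interval $I_k$ of $m_k$ positions in $\rw(p)$, and $I_k$ does not depend on $p$. Consecutive intervals overlap in one position, and $\rw(p)$ has at least $2r(D)+1$ letters.
\item\label{L3} Distinct paths of $D$ read distinct words, by~\ref{L1} applied where they first diverge. A flip across a cell of level $k$ performs a braid move in the positions $I_k$. In particular, the words read by the paths of $D$ all lie in one braid class.
\end{enumerate}

\begin{definition}
A labeling of $D$ is \emph{complete} if, for every path $p$ of $D$, each braid shadow of $\rw(p)$ is an interval $I_k$ such that the $k$th segment of $p$ is a route of a cell of $D$.
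\end{definition}

In other words, completeness means that every braid move is a flip. In that case~\ref{L3} gives $B(\rw(p))\cong L(D)$, and the braid shadows that occur in the class are exactly $I_1,\ldots,I_{r(D)}$. The next two lemmas limit the ways in which completeness can fail.

\begin{lemma}\label{lem:segment}
Let $p$ be a path of a labeled shape $D$, and let $J$ be a braid shadow of $\rw(p)$ with $J\subseteq I_k$. Then $J=I_k$, and the $k$th segment of $p$ is a route of a cell of $D$ or of a notch of $D$.
\end{lemma}

\begin{proof}
Let the segment consist of the edge $e$, the point $z$, and the edge $e'$. By~\ref{S1}, $z$ is a lateral corner of a cell $c$ of $D$. Let $f,z,f'$ be the route of $c$ through $z$.

If $m_k=3$, then $J=I_k$ because $J$ has at least three positions. If $m_k\geq4$, then $J$ covers two adjacent letters of the label of $z$. The braid word in $J$ then has support $\supp(c)$, so it has $m_k$ letters, and again $J=I_k$.

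Thus $e,z,e'$ and $f,z,f'$ both read alternating words with at least three letters. The last letter of such a word is determined by the other letters. So if $e=f$, then $e'$ and $f'$ have the same label, and $e'=f'$ by~\ref{L1}. Symmetrically, $e'=f'$ implies $e=f$. Hence the segment shares either both edges or neither edge with the route of $c$. Since $f$ and $f'$ are perpendicular, so are $e$ and $e'$ in both cases. The segment is therefore a route of some cell, which either lies in $D$ or is a notch.
\end{proof}

\begin{lemma}\label{lem:straddle}
Let $p$ be a path of a labeled shape $D$, and let $\rx$ and $\ry$ be words such that $\rx\,\rw(p)\,\ry$ is reduced. Then the label of an edge of $p$ never occupies an interior position of a braid shadow of $\rx\,\rw(p)\,\ry$.
\end{lemma}

\begin{proof}
Suppose that the label of an edge $e$ does. Then the two letters next to it are equal. Each of these letters comes from the label of an endpoint of $e$, or from $\rx$ or $\ry$ if that endpoint is the initial or terminal point. So the same two letters flank the label of $e$ in $\rx\,\rw(p')\,\ry$ for every path $p'$ of $D$ through $e$. This word is reduced by~\ref{L3}.

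By~\ref{S1}, we can choose $p'$ so that it follows a route through $e$ of some cell $c$ of $D$. The label of $e$ is then the first or last letter of a braid word with support $\supp(c)$. One of the two flanking letters lies in this braid word, and the other lies immediately outside it. As they are equal, this contradicts Corollary~\ref{cor:neighbor}.
\end{proof}

We now show that any braid move that touches a labeled shape without being a flip can be used to enlarge the shape.

\begin{proposition}\label{prop:maximal}
Let $\ra$ be a reduced expression with $\rank(\ra)\geq1$. Then there are words $\rx,\ry$ and a completely labeled shape $D$ such that
\[
[\ra]=\{\rx'\,\rw(p)\,\ry'\mid \rx'\in[\rx],\ p\text{ a path of }D,\ \ry'\in[\ry]\},
\]
and each braid shadow of each word $\rx'\,\rw(p)\,\ry'$ lies within one of the three factors.
\end{proposition}

\begin{proof}
Consider the triples $(\rx,D,\ry)$ in which $D$ is a labeled shape and $\rx\,\rw(p)\,\ry\in[\ra]$ for some, and hence every, path $p$ of $D$. Since $\rank(\ra)\geq1$, there is such a triple in which $D$ is a single cell. By~\ref{L2}, $r(D)$ is bounded in terms of the length of $\ra$, so we may choose a triple with $|D|$ as large as possible.

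Let $\rx'\in[\rx]$ and $\ry'\in[\ry]$, and let $p$ be a path of $D$. Then $\rb:=\rx'\,\rw(p)\,\ry'$ belongs to $[\ra]$. Let $J$ be a braid shadow of $\rb$ that meets the middle factor. By Lemma~\ref{lem:straddle}, the interior of $J$ lies after the last edge label, before the first edge label, or between two consecutive edge labels.

In the first case, $J$ begins with the label $s$ of the last edge $e$ of $p$. Write the braid word in $J$ as $\br{s}{t}=s\rg u$ with $u\in S$, so that $\ry'=\rg u\ry''$. The edge $e$ is the top or right edge of the last cell of $D$. Let $c$ be the cell on the other side of $e$. Then $c$ meets $D$ only in $e$, the union $D\cup c$ is a shape, and one route of $c$ begins with $e$. Label the old terminal point by $\rg$ and the second edge of this route by $u$. Label the other route of $c$ so that it reads $\br{t}{s}$. This produces a triple $(\rx',D\cup c,\ry'')$ with more cells, a contradiction. The second case is symmetric.

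In the third case, $J$ lies within a segment of $p$. By Lemma~\ref{lem:segment}, this whole segment reads the braid word $\br{s}{t}$ in $J$, and it is a route of a cell $c$ that either lies in $D$ or is a notch. If $c$ were a notch, then by~\ref{S3} we could label its other route to read $\br{t}{s}$, and $(\rx',D\cup c,\ry')$ would be a triple with more cells. So $c$ lies in $D$, and the braid move in $J$ is a flip.

This proves that the labeling is complete and that every braid shadow of $\rb$ lies within one factor. It follows that the displayed subset of $[\ra]$ is closed under braid moves, so it is all of $[\ra]$.
\end{proof}

\begin{theorem}\label{thm:structure}
Suppose $(W,S)$ is any Coxeter system and $\ra$ is a reduced expression. Then there are completely labeled shapes $D_1,\ldots,D_k$, where $k\geq0$, and possibly empty words $\rx_0,\ldots,\rx_k$ such that
\[
[\ra]=\{\rx_0\,\rw(p_1)\,\rx_1\cdots\rw(p_k)\,\rx_k\mid p_j\text{ a path of }D_j\text{ for each }j\},
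\]
and every braid move in this class is a flip of one of the paths $p_j$. In particular,
\[
B(\ra)\cong L(D_1)\,\square\cdots\square\,L(D_k)\qquad\text{and}\qquad\rank(\ra)=\sum_{j=1}^k r(D_j).
\]
\end{theorem}

\begin{proof}
We use induction on the length of $\ra$. If $\rank(\ra)=0$, take $k=0$. Otherwise, apply Proposition~\ref{prop:maximal}, and then apply the inductive hypothesis to the shorter reduced expressions $\rx$ and $\ry$.
\end{proof}

We call $D_1,\ldots,D_k$ the \emph{shapes of $\ra$}. Proposition~\ref{prop:unique} will show that they are unique up to symmetry. In the simply-laced case, the words $\rw(p_j)$ and the individual letters of the words $\rx_j$ are the link factors of~\cite{ABCE}.

\section{Classification of braid graphs}\label{sec:classification}

It remains to decide which shapes occur. The only obstruction comes from the rigidity of $2\times2$ blocks.

\begin{lemma}\label{lem:block}
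For each $2\times2$ block of cells in a labeled shape, there are distinct generators $s,t,u$ with $m(s,u)=m(t,u)=3$ and $3\leq m(s,t)<\infty$ such that the supports of the four cells are
\[
\begin{array}{|c|c|}\hline \{s,u\}&\{s,t\}\\\hline \{s,t\}&\{t,u\}\\\hline\end{array}\,.
\]
\end{lemma}

\begin{proof}
Let $z$ be the center of the block, and let $s$ and $t$ be the labels of the horizontal and vertical edges ending at $z$, respectively. Then $s\neq t$, and the southwest cell has support $\{s,t\}$. Let $u$ be the first letter of the label of $z$. The routes through $z$ of the northwest and southeast cells read $\br{s}{u}$ and $\br{t}{u}$, respectively. If the label of $z$ had a second letter, that letter would equal both $s$ and $t$. So the label of $z$ is $u$, and these routes read $sus$ and $tut$. Thus $m(s,u)=m(t,u)=3$. The edges starting at $z$ have labels $s$ and $t$, which gives the support of the northeast cell.
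\end{proof}

We call $\{s,t,u\}$ the \emph{triangle} of the block. It is the union of the supports of any two cells of the block that share an edge.

\begin{proposition}\label{prop:necessary}
In any Coxeter system, a completely labeled shape is a chain of rectangles.
\end{proposition}

\begin{proof}
Let $D$ be completely labeled. By Lemma~\ref{lem:chain}, it suffices to rule out a notch $c_1$ whose level contains at least two cells of $D$. Reflection in a line of slope $1$ preserves complete labelings, so we may assume that the lower route of $c_1$ lies in $D$. Name the nearby cells as follows:
\[
\begin{array}{|c|c|c|}\hline c_1&c_2&c_3\\\hline c_4&c_5&c_6\\\hline c_7&c_8&c_9\\\hline\end{array}\,.
\]
By~\ref{S1}, the cells $c_2,c_4,c_5$ lie in $D$. The diagonal of $c_5$ has a second cell, so $c_9$ lies in $D$. Now~\ref{S2} shows that $c_6$ and $c_8$, and then $c_3$ and $c_7$, lie in $D$. The block $\{c_5,c_6,c_8,c_9\}$ shares two adjacent cells with each of the blocks $\{c_4,c_5,c_7,c_8\}$ and $\{c_2,c_3,c_5,c_6\}$. Hence these three blocks have the same triangle $T$.

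Lemma~\ref{lem:block} applied to the first block gives $m(c_5)=3$. Let the upper route of $c_5$ read $sts$, and write $T=\{s,t,u\}$. Applying the lemma to the other two blocks shows that $m(s,u)=m(t,u)=3$, and that each of $c_4$ and $c_2$ has support $\{s,u\}$ or $\{t,u\}$. The right edge of $c_4$ and the bottom edge of $c_2$ are labeled $s$, so both supports are $\{s,u\}$. By~\ref{L1}, the top edge of $c_4$ and the left edge of $c_2$ are labeled $u$. Thus the lower route of $c_1$ reads the braid word $utu$. Since $c_1$ is not in $D$, this contradicts completeness.
\end{proof}

For the converse, we use the Coxeter system of \emph{type $K_4$}, which has four generators and $m(s,t)=3$ for all $s\neq t$. It has no commutation moves.

\begin{proposition}\label{prop:sufficient}
In type $K_4$, every chain of rectangles has a complete labeling whose paths read reduced expressions. For a single rectangle, three generators suffice.
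\end{proposition}

\begin{proof}
Given a three-element set $T\subseteq S$ and a bijection $\phi:\mathbb{Z}/3\mathbb{Z}\to T$, assign $\phi(i-j)$ to each point $(i,j)$. Assign to each edge the element of $T$ that is not assigned to either endpoint. If $(i,j)$ is the southwest corner of a cell, then its upper and lower routes read $sts$ and $tst$, where $s=\phi(i-j+1)$ and $t=\phi(i-j-1)$. So this rule labels any rectangle. By choosing $\phi$, we can prescribe the ordered pair $(s,t)$ of distinct elements of $T$ at any one cell.

Let $D=R_1\cup\cdots\cup R_q$ be a chain of rectangles. If $q>1$, we may assume that no $R_j$ is a single cell. Let $d_j$ be the cell shared by $R_j$ and $R_{j+1}$. Label the edges and inner points of $R_1$ by the rule above, using any set $T_1$. Once $R_j$ has been labeled using $T_j$, put
\[
T_{j+1}:=\supp(d_j)\cup(S\setminus T_j),
\]
and label $R_{j+1}$ using $T_{j+1}$ so that the routes of $d_j$ keep their labels. An edge or inner point common to $R_i$ and $R_j$ with $i<j$ lies on a route of each of $d_i,\ldots,d_{j-1}$, so these labelings combine to a labeling of $D$.

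Any two consecutive diagonals of $D$ lie in a common rectangle $R_j$. So the labels of an edge and of those of its endpoints that are inner points of $D$ are all given by the rule for one rectangle, and they are therefore distinct. Hence no word $\rw(p)$ has two equal adjacent letters. Moreover, every braid shadow of $\rw(p)$ is centered at the label of a point, so it is one of the intervals $I_k$.

By Lemma~\ref{lem:segment}, completeness will follow if no route of a notch reads a braid word. Consider a notch $c_1$, and use the notation of the previous proof, after a reflection if necessary. The cells $c_4,c_5,c_2$ lie in $D$ and have consecutive levels. They do not lie in a common rectangle $R_j$, since that rectangle would contain $c_1$. So for some $j$ we have $c_5=d_j$, with $c_4$ in $R_j$ and $c_2$ in $R_{j+1}$. Let the upper route of $c_5$ read $sts$. The two edges of the lower route of $c_1$ are not labeled $s$ by~\ref{L1}, and they are not labeled $t$ because their common endpoint is. Their labels thus lie in $T_j\setminus\{s,t\}$ and $T_{j+1}\setminus\{s,t\}$, respectively. These sets are disjoint, so the route does not read a braid word.

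The labeling is therefore complete, and the words $\rw(p)$ form a braid class. They are reduced by Proposition~\ref{prop:tits}.
\end{proof}

We can now prove the main result of this paper.

\begin{theorem}\label{thm:classification}
For a graph $G$, the following are equivalent.
\begin{enumerate}[(a)]
\item $G$ is isomorphic to the braid graph of a reduced expression in some Coxeter system.
\item $G$ is isomorphic to the braid graph of a reduced expression in type $K_4$.
\item $G\cong L(D_1)\,\square\cdots\square\,L(D_k)$ for some chains of rectangles $D_1,\ldots,D_k$, where $k\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (b) implies (a), and (a) implies (c) by Theorem~\ref{thm:structure} and Proposition~\ref{prop:necessary}.

Assume (c), and label each $D_j$ as in Proposition~\ref{prop:sufficient}. The first two letters read by any path of $D_j$ form the support of its first cell, and the last two form the support of its last cell. By permuting the generators in $D_2,\ldots,D_k$ in turn, we may arrange that the first cell of $D_{j+1}$ has the same support as the last cell of $D_j$. Let $\rx_j$ be a two-letter word formed from the other two generators, and consider the words
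\[
\rw(p_1)\,\rx_1\,\rw(p_2)\cdots\rx_{k-1}\,\rw(p_k),
\]
where each $p_j$ is a path of $D_j$. Any three consecutive letters that include a letter of some $\rx_j$ are distinct. So these words have no equal adjacent letters, and their only braid moves are flips. They form a braid class whose graph is isomorphic to $G$, and they are reduced by Proposition~\ref{prop:tits}.
\end{proof}

Reflections in lines of slope $\pm1$ take shapes to shapes and preserve flip graphs. The next result shows that the list in Theorem~\ref{thm:classification}(c) has no other repetitions.

\begin{proposition}\label{prop:unique}
For any shapes $D_1,\ldots,D_k$, the graph $L(D_1)\,\square\cdots\square\,L(D_k)$ determines the shapes up to order, translations, and reflections in lines of slope $\pm1$.
\end{proposition}

\begin{proof}
A box product of two connected graphs, each with at least two vertices, has at least two diametrical pairs. So each $L(D_j)$ is prime for the box product by Proposition~\ref{prop:ideals}. Finite connected graphs factor uniquely into primes by the Sabidussi--Vizing Theorem~\cite[Chapter~6]{HIK}. It therefore suffices to consider an isomorphism $H(D)\to H(D')$ for two shapes $D$ and $D'$.

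The isomorphism preserves the unique diametrical pair. Reflection in a line of slope $1$ reverses the order on cells, so we may assume that $\emptyset$ is sent to $\emptyset$. An ideal $I$ is contained in an ideal $I'$ exactly when it lies on a geodesic from $\emptyset$ to $I'$. Hence the lattices of ideals are isomorphic, and so are the posets $D$ and $D'$ by Birkhoff's Theorem~\cite[Theorem~3.4.1]{Stanley}.

Each cover relation in a shape is horizontal or vertical. Two cover relations with a common cell have the same direction exactly when their three cells form an interval of the poset. By connectedness, an isomorphism $D\to D'$ either preserves all directions or exchanges them all. It is thus a translation, possibly composed with a reflection in a line of slope $-1$.
\end{proof}

\begin{example}
The $3\times3$ square with its southeast cell removed is not a chain of rectangles. Hence the Hasse diagram of the interval $[\emptyset,(3,3,2)]$ in Young's lattice is not the braid graph of a reduced expression in any Coxeter system.
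\end{example}

\section{Braid graphs as median graphs and partial cubes}\label{sec:cubes}

We now return to the embedding problem of~\cite{ABCE}, with no hypothesis on the Coxeter system.

\begin{theorem}\label{thm:cubes}
Suppose $(W,S)$ is any Coxeter system and $\ra$ is a reduced expression of rank $r$ with shapes $D_1,\ldots,D_k$. Then $B(\ra)$ is isomorphic to the Hasse diagram of an interval in Young's lattice. It is a median graph and a partial cube, and
\[
r\leq\dim_I(B(\ra))=\diam(B(\ra))=\sum_{j=1}^k|D_j|\leq\left\lfloor\frac{(r+1)^2}{4}\right\rfloor.
\]
For every $r$, each bound is attained in type $\widetilde{A}_2$. If $k=1$, then $B(\ra)$ has a unique diametrical pair.
\end{theorem}

\begin{proof}
Translate the shapes so that the terminal point of each is the initial point of the next. Their union is a skew diagram $\lambda/\mu$ whose poset of cells $P$ is the disjoint union of the posets $D_j$. By Theorem~\ref{thm:structure}, we have $B(\ra)\cong H(P)$, which is the Hasse diagram of $[\mu,\lambda]$. Proposition~\ref{prop:ideals} now gives everything except the two bounds.

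The cells of $\lambda/\mu$ have levels $1,\ldots,r$, and the number of cells of level $i$ lies between $1$ and $\min(i,r+1-i)$. Summing over $i$ gives the bounds. For $r\geq1$, they are attained by a $1\times r$ rectangle and by a $\lfloor\frac{r+1}{2}\rfloor\times\lceil\frac{r+1}{2}\rceil$ rectangle. Both occur in type $\widetilde{A}_2$ by Proposition~\ref{prop:sufficient}.
\end{proof}

As far as we know, the diameter formula, the uniqueness of the diametrical pair for a link, and the presence of a distributive lattice were first conjectured by Ernst and collaborators in the simply-laced triangle-free setting; see~\cite{BBEP}.

A \emph{$(3,3,m)$-triangle} in $(W,S)$ consists of generators $s,t,u$ with $m(s,u)=m(t,u)=3$ and $3\leq m(s,t)<\infty$. The next theorem gives the exact range of validity of the embedding theorem of~\cite{ABCE}. The implication from (a) to (d) proves the conjecture in item~(9) of~\cite[Section~7]{ABCE}.

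\begin{theorem}\label{thm:ribbons}
For a Coxeter system $(W,S)$, the following are equivalent.
\begin{enumerate}[(a)]
\item $(W,S)$ has no $(3,3,m)$-triangle.
\item The shapes of every reduced expression are ribbons.
\item For every reduced expression $\ra$, the graph $B(\ra)$ embeds isometrically in $Q_{\rank(\ra)}$.
\item Whenever two reduced expressions in the same braid class have a common braid shadow, the two braid words in that shadow have the same support.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:block} shows that (a) implies (b). If (b) holds, then each diagonal of each shape is a single cell. This gives (c) by Theorem~\ref{thm:cubes}. It also gives (d), since all braid moves in a given shadow are then flips across the same cell.

Now suppose that $s,t,u$ form a $(3,3,m)$-triangle, and let $\ra:=\br{s}{t}\,u\,\br{s}{t}$. The class $[\ra]$ contains the four words $\rb u\rg$ with $\rb,\rg\in\{\br{s}{t},\br{t}{s}\}$, which form a four-cycle. Only two further moves apply to these words. They are the central moves $sus\mapsto usu$ and $tut\mapsto utu$, and they apply at opposite vertices of the cycle. The two resulting words have $tusut$ and $sutus$ at the center, and their alternating factors in $s$ and $t$ have fewer than $m(s,t)$ letters. So each admits only the reverse move.

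Thus $[\ra]$ consists of six words. None of them admits a commutation move or has two equal adjacent letters, so $\ra$ is reduced. We have $\rank(\ra)=3$ and $\diam(B(\ra))=4$, so (c) fails. The central shadow contains both $sus$ and $tut$, so (d) fails too.
\end{proof}

Condition (a) holds for all finite Coxeter groups, and for all irreducible affine ones except type $\widetilde{A}_2$. The following corollary characterizes the graphs asked for in item~(8) of~\cite[Section~7]{ABCE}.

\begin{corollary}\label{cor:ribbons}
The braid graphs of reduced expressions in simply-laced triangle-free Coxeter systems are, up to isomorphism, exactly the graphs $L(D_1)\,\square\cdots\square\,L(D_k)$ in which each $D_j$ is a ribbon. The same holds for the larger class of systems with no $(3,3,m)$-triangle.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ribbons}, it suffices to realize each such product in a simply-laced system whose Coxeter graph is a forest. We first label a single ribbon, one cell at a time, so that the Coxeter graph is a tree and the paths read reduced expressions. One cell can be labeled in type $A_2$.

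Suppose that a ribbon $D$ has been labeled in $(W,S)$ and that the next cell is attached along an edge $e$ with label $s$. Adjoin a new generator $u$ with $m(s,u)=3$ that commutes with all other generators. Label the new cell so that its route through $e$ reads $sus$ and its other route reads $usu$. If $p$ is a path of $D$ ending with $e$, then its extension reads $\rw(p)\,us$. The only left descent of $us$ is $u$, so $us$ is the shortest element of the coset $Wus$. Hence $\rw(p)\,us$ is reduced~\cite[Section~2.4]{BB}, and so are the words read by the other paths.

The resulting labeling is complete. Otherwise, by Lemmas~\ref{lem:straddle} and~\ref{lem:segment}, a route of some notch would read a braid word. Adding this notch would produce a labeled $2\times2$ block, contrary to Lemma~\ref{lem:block}. Finally, to realize a product, concatenate the words for its factors in the direct product of the corresponding Coxeter systems.
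\end{proof}

We conclude this section by counting vertices. Put $b_n:=\binom{n}{\lfloor n/2\rfloor}$ for $n\geq1$, and define
\[
M(2n-1):=b_n\qquad\text{and}\qquad M(2n+2):=2b_n.
\]
The first bound below was proved in~\cite{ABCE} for simply-laced triangle-free systems. The second is the analogue, for all Coxeter systems, of the sharp bound found by Zollinger~\cite{Zollinger} in type $A_n$.

\begin{corollary}\label{cor:size}
If $\ra$ is a reduced expression with $\ell\geq3$ letters in any Coxeter system, then $\card([\ra])\leq2^{\rank(\ra)}$ and $\card([\ra])\leq M(\ell)$. The second bound is attained for every $\ell\geq3$.
\end{corollary}

\begin{proof}
We may assume that $\ra$ has shapes $D_1,\ldots,D_k$ with $k\geq1$. Put $n_j:=r(D_j)+1\geq2$. The paths of $D_j$ have $n_j$ steps and fixed endpoints, so $\card([\ra])\leq\prod_jb_{n_j}$. Also, $\sum_j(2n_j-1)\leq\ell$ by~\ref{L2}.

The ratio $\rho_n:=b_{n+1}/b_n$ equals $2$ for odd $n$ and $2(n+1)/(n+2)$ for even $n$. Thus $3/2\leq\rho_n\leq2$, and $\rho_n\rho_{n+1}$ is nondecreasing in $n$. In particular, $b_n\leq2^{n-1}$, which gives the first bound. We also get $b_{n+1}\leq2b_n\leq b_{n+2}$, so $M(\ell)$ is nondecreasing for $\ell\geq3$.

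We claim that $b_ab_c\leq2b_{a+c-2}$ for $a,c\geq2$. This is an equality for $c=2$, and for $c=3$ it says that $\rho_a\geq3/2$. Increasing $c$ by $2$ multiplies the left side by $\rho_c\rho_{c+1}$ and the right side by $\rho_{a+c-2}\rho_{a+c-1}$, which is at least as large. This proves the claim. Any three consecutive ratios have product at least $9/2$, so for $a,c\geq2$ we obtain
\begin{align*}
M(2a-1)M(2c-1)&\leq2b_{a+c-2}=M(2a+2c-2),\\
M(2a+2)M(2c-1)&\leq4b_{a+c-2}\leq b_{a+c+1}=M(2a+2c+1).
\end{align*}
Induction on $k$ now gives $\prod_jb_{n_j}\leq M\big(\sum_j(2n_j-1)\big)\leq M(\ell)$.

For $n\geq2$, a $\lfloor n/2\rfloor\times\lceil n/2\rceil$ rectangle yields a class of $b_n$ reduced expressions of length $2n-1$ in type $\widetilde{A}_2$. For $n=1$, a single letter does the same. Appending a braid word from the second factor of $\widetilde{A}_2\times A_2$ yields a class of $2b_n$ reduced expressions of length $2n+2$.
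\end{proof}

\section{Braid graphs of nonreduced words}\label{sec:nonreduced}

The only hypothesis left in Theorem~\ref{thm:cubes} is that $\ra$ is reduced. It is needed for the lattice structure.

\begin{example}
In type $A_2$, the graph $B(121121)$ consists of the four-cycle $121121$, $121212$, $212212$, $212121$ together with the four leaves $112112$, $122122$, $221221$, and $211211$. The Hasse diagram of a finite lattice has at most two leaves.
\end{example}

The median property, however, holds for all words. Farley~\cite{Farley} showed that rewriting with any semigroup presentation gives a CAT(0) cube complex after passing to a universal cover. For braid moves we argue directly on the graph itself, by an inductive gluing in the spirit of~\cite{BBEP}. We need two known results. The first is due to Brieskorn and Saito~\cite[Sections~2, 4, and~5]{BS}. Under its hypothesis, the braid classes are the elements of the Artin monoid.

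\begin{proposition}\label{prop:BS}
Suppose that $m(s,t)\geq3$ for all distinct $s,t\in S$.
\begin{enumerate}[(a)]
\item If $[\rp\rb]=[\rp\rg]$, then $[\rb]=[\rg]$.
\item The first letters of the words in a braid class generate a finite subgroup of $W$.
\end{enumerate}
\end{proposition}

In (b) there are at most two first letters, since a Coxeter group with three generators, no two of which commute, is infinite. The second result is the closure of median graphs under convex amalgamation; see~\cite{BC}.

\begin{proposition}\label{prop:amalgam}
Suppose that a finite graph $G$ is the union of two median subgraphs $G_1$ and $G_2$ whose intersection is a nonempty convex subgraph of each. Then $G$ is median, and $G_1$ and $G_2$ are convex in $G$.
\end{proposition}

\begin{theorem}\label{thm:nonreduced}
Suppose $(W,S)$ is any Coxeter system and $\ra$ is any word in $S$. Then $B(\ra)$ is median, and hence a partial cube. Moreover, the words in $[\ra]$ with a given prefix induce a convex subgraph.
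\end{theorem}

\begin{proof}
Replacing each value $m(s,t)=2$ by $\infty$ does not change the braid moves, so we may assume that Proposition~\ref{prop:BS} applies. A braid move between two words with a common prefix takes place to the right of that prefix. So if $\rp\rg\in[\ra]$, then Proposition~\ref{prop:BS}(a) shows that the words in $[\ra]$ with prefix $\rp$ induce a copy of $B(\rg)$.

We use induction on the length of $\ra$, the empty word being trivial. If all words in $[\ra]$ have the same first letter, we delete it and apply the inductive hypothesis. Otherwise there are exactly two first letters $s$ and $t$. Let $X$ and $Y$ be the subgraphs induced by the words beginning with $s$ and $t$, respectively. Both are median by induction.

Since $B(\ra)$ is connected, some braid move changes the first letter, so $\br{s}{t}\rg\in[\ra]$ for some word $\rg$. The edges between $X$ and $Y$ are exactly those joining $\br{s}{t}\rb$ to $\br{t}{s}\rb$ for $\rb\in[\rg]$. Let $X_0$ and $Y_0$ be the subgraphs induced by their endpoints in $X$ and $Y$. These are defined by prefixes, so by induction they are convex in $X$ and $Y$, respectively. Together they induce a subgraph $Z\cong B(\rg)\,\square\,Q_1$. This is a product of median graphs, so it is median, and $X_0$ and $Y_0$ are convex in it.

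Apply Proposition~\ref{prop:amalgam} first to $X$ and $Z$, which meet in $X_0$, and then to $X\cup Z$ and $Y$, which meet in $Y_0$. We conclude that $B(\ra)$ is median and that $X$ and $Y$ are convex in it. The words with a given nonempty prefix induce a convex subgraph of $X$ or $Y$ by induction, and hence a convex subgraph of $B(\ra)$.
\end{proof}

\section{Closing}\label{sec:closing}

We end with three questions that our results do not settle.

\begin{enumerate}[(1)]
\item Theorem~\ref{thm:classification} and Corollary~\ref{cor:ribbons} do not list the braid graphs of each individual Coxeter system. By Theorem~\ref{thm:ribbons}, only ribbons occur in types $D_n$ and $\widetilde{D}_n$. Which collections of ribbons occur for a given $n$? Compare item~(6) of~\cite[Section~7]{ABCE}.

\item Which Coxeter systems, besides type $K_4$, realize every graph in Theorem~\ref{thm:classification}?

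\item Which median graphs are braid graphs of nonreduced words?
\end{enumerate}

\end{document}
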